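\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\lrt}{\longrightarrow}
\newcommand{\st}{\stackrel}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\SC}{\mathscr{C}}
\newcommand{\SD}{\mathscr{D}}
\newcommand{\SE}{\mathscr{E}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\SG}{\mathscr{G}}
\newcommand{\SI}{\mathscr{I}}
\newcommand{\ST}{\mathscr{T}}
\newcommand{\SU}{\mathscr{U}}
\newcommand{\SX}{\mathscr{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mod}{{\rm Mod\mbox{-}}}
\newcommand{\mmod}{{\rm mod\mbox{-}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\add}{add}
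\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$\tau$-tilting subcategories and torsion classes]{On $\tau$-tilting subcategories and torsion classes in arbitrary abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asadollahi, Sadeghi and Treffinger matched support $\tau$-tilting subcategories with $\tau$-cotorsion torsion triples in abelian categories with enough projective objects. We remove the hypothesis on projectives: the bijection holds in every abelian category, and in every weakly idempotent complete exact category. In the abelian case, the torsion classes that occur are exactly the functorially finite ones with enough Ext-projectives. We then extend the bijection from subcategories to idempotent ideals. The extension reaches all functorially finite torsion classes if and only if the category has enough projective morphisms. Finally, we ask when subcategories already suffice. In any Grothendieck category, every functorially finite torsion-free class comes from a support $\tau^-$-tilting subcategory. For a finite group $G$, every functorially finite torsion class of $\mmod\Z G$ comes from a support $\tau$-tilting subcategory if and only if $G$ is solvable.
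\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic theorem of Adachi, Iyama and Reiten \cite[Theorem 2.7]{AIR} says that the support $\tau$-tilting modules over a finite dimensional algebra classify its functorially finite torsion classes. Their theory was carried to functor categories by Iyama, J\o rgensen and Yang \cite{IJY}, and to Hom-finite abelian categories with enough projectives by Liu and Zhou \cite{LZ}.

A second description uses cotorsion pairs. Bauer, Botnan, Oppermann and Steen \cite[Theorem 2.29]{BBOS} identified tilting subcategories with cotorsion torsion triples, and Buan and Zhou \cite{BZ} gave an analogue for support $\tau$-tilting modules. Both results are contained in the theorem of Asadollahi, Sadeghi and Treffinger \cite[Theorem 5.7]{AST}: in an abelian category with enough projectives, support $\tau$-tilting subcategories correspond to $\tau$-cotorsion torsion triples. Pan, Zhang and Zhu \cite{PZZ} extended this to weakly idempotent complete exact categories with enough projectives. Zhu and Wei \cite{ZhW} treated extriangulated categories with enough projectives and injectives.

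These results suggest two questions. Are the projective objects needed? And does every functorially finite torsion class occur, as it does in \cite{AIR}? For the first question, we let an unspecified generating class play the role of the projectives.

\begin{definition}\label{DefT}
Let $\SA$ be an abelian category. A subcategory $\ST$, closed under finite direct sums and direct summands, is \emph{support $\tau$-tilting} if the following hold.
\begin{itemize}
\item[(T1)] $\Ext^1(\ST,\Fac\ST)=0$.
\item[(T2)] Every object is a quotient of an object $P$ admitting an exact sequence
\[P\st{f}\lrt T^0\lrt T^1\lrt 0\]
with $T^0,T^1\in\ST$ and $f$ a left $\Fac\ST$-approximation.
\item[(T3)] Every object has a right $\ST$-approximation.
\end{itemize}
\end{definition}

\begin{definition}\label{DefC}
A triple $(\SC,\SD,\SF)$ of subcategories of $\SA$ is a \emph{$\tau$-cotorsion torsion triple}, or \emph{$\tau$-triple}, if the following hold.
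\begin{itemize}
\item[(C1)] $\SC={}^{\perp_1}\SD$.
\item[(C2)] Every object is a quotient of an object $P$ admitting an exact sequence
\[P\st{f}\lrt D\lrt C\lrt 0\]
with $D\in\SC\cap\SD$, $C\in\SC$ and $f$ a left $\SD$-approximation.
\item[(C3)] $(\SD,\SF)$ is a torsion pair.
\end{itemize}
\end{definition}

When $\SA$ has enough projectives, these are the notions of \cite{AST}; see Proposition~\ref{Compare}. So our first theorem contains \cite[Theorem 5.7]{AST}.

\begin{theorem}[Theorems \ref{Bijection} and \ref{Image}]\label{IntroA}
In every abelian category, the assignments
\[\ST\longmapsto({}^{\perp_1}\Fac\ST,\ \Fac\ST,\ \ST^{\perp_0}),\qquad(\SC,\SD,\SF)\longmapsto\SC\cap\SD\]
are inverse bijections between support $\tau$-tilting subcategories and $\tau$-triples. Tilting subcategories correspond to cotorsion torsion triples. The classes $\SD$ that occur are exactly the functorially finite torsion classes with enough Ext-projectives.
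\end{theorem}

We prove the first two assertions for all weakly idempotent complete exact categories, which also removes the projectives from \cite[Theorem 3.8]{PZZ}. The last assertion fails for exact categories. Indeed, Example~\ref{ExactExample} answers in the negative the question raised in \cite[Remark 3.10]{PZZ}.

Tilting theory without projectives has been studied before. According to the introduction of \cite{BBOS}, the tilting case of the bijection appears in this generality, for abelian categories, in an unpublished manuscript of Beligiannis. Sauter \cite{Sau} studied tilting subcategories of exact categories. Parra, Saor\'in and Virili \cite{PSV} characterized the torsion classes of quasi-tilting objects by approximation properties, in abelian categories with an epi-generator.

The answer to the second question requires morphisms in place of objects, in the spirit of ideal approximation theory \cite{FGHT}. In Definition~\ref{DefI} we introduce \emph{quasitilting ideals}. These are idempotent ideals satisfying analogues of (T1)--(T3).

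\begin{theorem}[Theorem \ref{IdealBijection}]\label{IntroB}
In every abelian category $\SA$, the map $\SI\mapsto\Fac\SI$ is a bijection from quasitilting ideals to functorially finite torsion classes with enough Ext-projective morphisms. On ideals generated by identity morphisms it is the bijection $\ST\mapsto\Fac\ST$ of Theorem~\ref{IntroA}. It reaches all functorially finite torsion classes if and only if $\SA$ has enough projective morphisms.
\end{theorem}

Thus, under the hypothesis of \cite{AST}, all functorially finite torsion classes are classified. For artin algebras, Schlegel \cite{Sch} recently classified all torsion classes by \emph{support $\tau$-tilting ideals}, defined through the Auslander--Reiten translation. Our $\Fac\SI$ is his $\operatorname{gen}\SI$. Our axioms and setting differ from his, so we use another name.

Say that $\SA$ has the \emph{AIR property} if $\ST\mapsto\Fac\ST$ is a bijection from the support $\tau$-tilting subcategories onto all functorially finite torsion classes. Equivalently, every torsion pair with functorially finite torsion class extends to a $\tau$-triple.

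\begin{theorem}[Corollary \ref{Exchange}, Theorems \ref{Grothendieck} and \ref{Groups}]\label{IntroC}
\leavevmode
\begin{enumerate}
\item An abelian category with enough projective morphisms has the AIR property if the endomorphism rings of its objects are exchange rings.
\item The opposite of any Grothendieck category has the AIR property.
\item For a finite group $G$, the category $\mmod\Z G$ of finitely generated modules has the AIR property if and only if $G$ is solvable.
\end{enumerate}
\end{theorem}

The characterizations of quasi-cotilting torsion-free classes in \cite{BrZ,ZW,PSV} require approximations that are minimal or have Ext-injective kernels. Part (2) shows that the mere existence of approximations is enough. Its proof adapts \v{S}aroch's tree module argument \cite{Sar}. For the category of all modules over a ring, failure of the AIR property can be read from Bazzoni's definable torsion classes that contain the injectives but are not tilting \cite{Ba}. Part (3) shows that it fails already for finitely generated modules over $\Z$-orders. We do not determine the rings $R$ for which $\Mod R$ has the property, and we do not treat extriangulated categories.

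Section~\ref{Prelim} fixes conventions. Sections~\ref{SecT} and~\ref{SecB} prove Theorem~\ref{IntroA}, and Section~\ref{SecI} deals with ideals. Grothendieck categories are the subject of Section~\ref{SecG}, and integral group rings of Section~\ref{SecZ}.

\section{Preliminaries}\label{Prelim}

Throughout, $\SA$ is an abelian category and $\SE$ is a weakly idempotent complete exact category. Subcategories are full and closed under isomorphisms. A subcategory is \emph{additively closed} if it is closed under finite direct sums and direct summands. Ext is taken in the sense of Yoneda, and
\[\SX^{\perp_n}=\{A\mid\Ext^n(\SX,A)=0\},\qquad{}^{\perp_n}\SX=\{A\mid\Ext^n(A,\SX)=0\}.\]

We write conflations as $X\infl Y\defl Z$ and call $Z$ a \emph{quotient} of $Y$. The quotients of objects of $\SX$ form the subcategory $\Fac\SX$. A morphism is \emph{admissible} if it is a deflation followed by an inflation. A sequence $P\st{f}\to Y\to Z\to0$ is \emph{exact} if $f$ factors as $P\defl X\infl Y$, where $X\infl Y\defl Z$ is a conflation. We use two standard facts.
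\begin{itemize}
\item If $gf$ is a deflation, then so is $g$ \cite[Proposition 7.6]{Bu}.
\item (Five lemma.) If the outer components of a morphism of conflations are deflations, then so is the middle one \cite[Corollary 3.2]{Bu}.
\end{itemize}

A \emph{torsion pair} $(\SD,\SF)$ satisfies $\Hom(\SD,\SF)=0$ and provides, for each $A$, a conflation $tA\infl A\defl A/tA$ with $tA\in\SD$ and $A/tA\in\SF$. Then $\SF=\SD^{\perp_0}$ and $\SD={}^{\perp_0}\SF$. By a \emph{torsion class} we always mean the first term of a torsion pair. It is closed under quotients and extensions, and it is contravariantly finite. So it is functorially finite as soon as every object has a left $\SD$-approximation.

A torsion class $\SD$ has \emph{enough Ext-projectives} if each $X\in\SD$ admits a conflation $X'\infl T\defl X$ with $X'\in\SD$ and $T\in{}^{\perp_1}\SD\cap\SD$.

A \emph{cotorsion pair} $(\SC,\SD)$ satisfies $\SC={}^{\perp_1}\SD$ and $\SD=\SC^{\perp_1}$, and provides, for each $A$, conflations $D\infl C\defl A$ and $A\infl D'\defl C'$ with $C,C'\in\SC$ and $D,D'\in\SD$. If also $(\SD,\SF)$ is a torsion pair, then $(\SC,\SD,\SF)$ is a \emph{cotorsion torsion triple}.

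\begin{lemma}\label{TorsionPair}
Let $\SD\subseteq\SE$ be closed under extensions. If every $A$ has a right $\SD$-approximation which is an inflation $tA\infl A$, then $(\SD,\SD^{\perp_0})$ is a torsion pair.
\end{lemma}

\begin{proof}
Let $h:X\to A/tA$ with $X\in\SD$. The pullback $Y$ of $A\defl A/tA$ along $h$ is an extension of $X$ by $tA$, so $Y\to A$ factors through $tA$. Hence the composite $Y\defl X\to A/tA$ vanishes, and $h=0$.
\end{proof}

The next observation is taken from the proof of \cite[Proposition 4.7]{AST}.

\begin{lemma}\label{Pushout}
Let $\SD\subseteq\SA$ be closed under quotients. The pushout of a left $\SD$-approximation $P\to D$ along an epimorphism $P\to A$ is a left $\SD$-approximation of $A$.
\end{lemma}

\begin{proof}
The pushout is a quotient of $D$. Given $A\to X$ with $X\in\SD$, the composite $P\to X$ factors through $D$, and the universal property of the pushout applies.
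\end{proof}

\section{Support $\tau$-tilting subcategories without projectives}\label{SecT}

We use Definitions~\ref{DefT} and~\ref{DefC} in $\SE$ as well. As in \cite{PZZ}, the approximations in (T3) are then required to be admissible, which is automatic in an abelian category. An additively closed subcategory satisfying (T1) and (T2) is \emph{weak support $\tau$-tilting}.

The following lemma isolates an argument from \cite[Lemma 3.4]{PZZ}. It makes no use of projectivity, and it will also serve for ideals.

\begin{lemma}\label{Key}
Let $K\st{k}\infl Y\st{u}\defl X$ be a conflation, $p:P\defl K$ a deflation, and $P\st{f}\to D\st{g}\to C\to0$ an exact sequence. Suppose that $b:D\to Y$ satisfies $bf=kp$. Then there is a unique $c:C\to X$ with $cg=ub$, and
\[(u,-c):Y\oplus C\lrt X\]
is a deflation whose kernel is a quotient of $D$.
\end{lemma}

\begin{proof}
Write $f=iq$ with $q:P\defl\bar P$ and $i:\bar P\infl D$. From $ubiq=0$ we get $ubi=0$. This gives $c$, and also $a:\bar P\to K$ with $bi=ka$. Since $aq=p$, the morphism $a$ is a deflation.

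The pullback $Z=Y\times_XC$ is the kernel of the deflation $(u,-c)$, and it lies in a conflation $K\infl Z\defl C$. The pair $(b,g)$ defines $D\to Z$. This is the middle component of a morphism from $\bar P\infl D\defl C$ to that conflation, with outer components $a$ and $1_C$. By the five lemma it is a deflation.
\end{proof}

\begin{proposition}\label{FacT}
Let $\ST\subseteq\SE$ be weak support $\tau$-tilting and put $\SD=\Fac\ST$.
\begin{enumerate}
\item $\SD$ is closed under quotients and extensions.
\item Each $X\in\SD$ admits a conflation $X'\infl T\defl X$ with $T\in\ST$ and $X'\in\SD$.
\item ${}^{\perp_1}\SD\cap\SD=\ST$.
\item $\ST$ satisfies {\rm(T3)} if and only if $(\SD,\ST^{\perp_0})$ is a torsion pair.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Closure under quotients is clear. Take a conflation $X'\infl X\defl X''$ and deflations $T'\defl X'$, $T''\defl X''$ from objects of $\ST$. By (T1), the second deflation lifts to $X$. The resulting morphism $T'\oplus T''\to X$ is a deflation by the five lemma.

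(2) Take $K\infl Y\defl X$ with $Y\in\ST$. By (T2), choose $P\defl K$ and a sequence $P\to T^0\to T^1\to0$. The composite $P\to Y$ factors through $T^0$. Lemma~\ref{Key} gives a deflation $Y\oplus T^1\defl X$ whose kernel is a quotient of $T^0$.

(3) If $X\in{}^{\perp_1}\SD\cap\SD$, the conflation in (2) splits, so $X\in\ST$. The other inclusion is (T1).

(4) Note that $\SD^{\perp_0}=\ST^{\perp_0}$. Let $T\defl tA\infl A$ be an admissible right $\ST$-approximation. Every morphism to $A$ from an object of $\ST$ becomes zero in $A/tA$. The same then holds for objects of $\SD$, so Lemma~\ref{TorsionPair} applies.

Conversely, given the torsion pair, apply (2) to $tA$. By (T1), the composite $T\defl tA\infl A$ is a right $\ST$-approximation.
\end{proof}

\begin{example}
Let $\SA$ be the category of finite dimensional nilpotent representations of an oriented cycle with at least two vertices. It has no nonzero projectives. For a simple object $S$ we have $\Ext^1(S,S)=0$, and $\add S$ is support $\tau$-tilting. In (T2) one takes $P=A$, maps it onto its largest quotient in $\add S$, and puts $T^1=0$. In (T3) one takes the largest subobject in $\add S$.
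\end{example}

\section{The bijection with $\tau$-triples}\label{SecB}

A \emph{$\tau$-pair} in $\SE$ is a pair $(\SC,\SD)$ satisfying (C1) and (C2), with $\SD$ closed under quotients and extensions. An additively closed subcategory $\ST$ is \emph{tilting} if it satisfies (T3), if $\Ext^1(\ST,\ST)=0=\Ext^2(\ST,\SE)$, and if every object is a quotient of some $P$ admitting a conflation $P\infl T^0\defl T^1$ with $T^0,T^1\in\ST$.

\begin{theorem}\label{Bijection}
Let $\SE$ be a weakly idempotent complete exact category. The maps
\[\Phi(\ST)=({}^{\perp_1}\Fac\ST,\Fac\ST),\qquad\Psi(\SC,\SD)=\SC\cap\SD\]
are inverse bijections between weak support $\tau$-tilting subcategories and $\tau$-pairs. After adjoining the third term $\ST^{\perp_0}$, they restrict to bijections
\begin{align*}
\{\text{support $\tau$-tilting subcategories}\}&\longleftrightarrow\{\text{$\tau$-triples}\},\\
\{\text{tilting subcategories}\}&\longleftrightarrow\{\text{cotorsion torsion triples}\}.
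\end{align*}
\end{theorem}

\begin{proof}
By Proposition~\ref{FacT}, $\Phi(\ST)$ is a $\tau$-pair and $\Psi\Phi(\ST)=\ST$.

Let $(\SC,\SD)$ be a $\tau$-pair. Then $\ST=\SC\cap\SD$ is additively closed and $\Fac\ST\subseteq\SD$. For $X\in\SD$, take $P\defl X$ and $f:P\to D$ as in (C2). The deflation factors through $f$, so $X$ is a quotient of $D\in\ST$. Thus $\SD=\Fac\ST$, and (T1) follows. The object $C$ in (C2) is a quotient of $D$, so it lies in $\ST$. This gives (T2), and $\Phi(\ST)=(\SC,\SD)$. The first restriction follows from Proposition~\ref{FacT}(4).

Let $\ST$ be tilting. The vanishing of $\Ext^1(\ST,\ST)$ and $\Ext^2(\ST,\SE)$ gives (T1). Hence each of the given inflations $P\infl T^0$ is a left $\Fac\ST$-approximation, and $\ST$ is support $\tau$-tilting. Put $(\SC,\SD)=\Phi(\ST)$. The exact sequence
\[\Ext^1(T^0,X)\lrt\Ext^1(P,X)\lrt\Ext^2(T^1,X)\]
shows that these objects $P$ lie in $\SC$.

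For any $A$, choose such a $P$ with a conflation $K\infl P\defl A$. Pushing out along $P\defl A$ gives $A\infl D\defl T^1$ with $D\in\SD$. This splits when $A\in\SC^{\perp_1}$, so $\SD=\SC^{\perp_1}$. For the other conflation we use Salce's argument. Take $K\infl D'\defl T'$ with $D'\in\SD$ and $T'\in\ST$. The pushout $C$ of $P\leftarrow K\to D'$ lies in conflations $P\infl C\defl T'$ and $D'\infl C\defl A$. The first shows $C\in\SC$. So $(\SC,\SD)$ is a cotorsion pair.

Conversely, let $(\SC,\SD,\SF)$ be a cotorsion torsion triple and put $\ST=\SC\cap\SD$. Every object is a quotient of some $P\in\SC$. In a conflation $P\infl D\defl C$ with $D\in\SD$ and $C\in\SC$, both $D$ and $C$ lie in $\ST$, and the inflation is a left $\SD$-approximation. So the triple is a $\tau$-triple.

It remains to show that $\Ext^2(T,A)=0$ for $T\in\ST$ and $A\in\SE$. Any element is a Yoneda product $\xi\eta$, with $\xi$ the class of some $A\infl Y\defl B$ and $\eta\in\Ext^1(T,B)$. Choose $Y\infl D$ with $D\in\SD$. Then $\xi$ is the pullback of the class $\xi'$ of $A\infl D\defl D/A$ along the induced morphism $j:B\to D/A$. Hence $\xi\eta=\xi'(j_*\eta)$, and $j_*\eta\in\Ext^1(T,D/A)=0$.
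\end{proof}

\begin{proposition}\label{Compare}
If $\SA$ has enough projectives, then our support $\tau$-tilting subcategories, $\tau$-triples and tilting subcategories are those of \cite{AST}, subcategories being taken additively closed.
\end{proposition}

\begin{proof}
In \cite{AST} the sequences in (T2) and (C2) are required for all projective $P$. For (T2), $f$ is only asked to be a left $\ST$-approximation. For triples, $\SC\cap\SD$ is also asked to be contravariantly finite. A left $\ST$-approximation of a projective object is a left $\Fac\ST$-approximation, so their conditions imply ours.

Conversely, let $\ST$ and $(\SC,\SD,\SF)$ correspond under Theorem~\ref{Bijection}. Then $\SC\cap\SD=\ST$ is contravariantly finite. Let $Q$ be projective. Choose $P\defl Q$ and $f:P\to T^0$ as in (T2), and a section $s:Q\to P$. Then $fs$ is a left $\SD$-approximation, hence so is the inclusion $\im(fs)\to T^0$. Since $\Ext^1(T^0,\SD)=0$, the long exact sequence gives $\Coker(fs)\in{}^{\perp_1}\SD\cap\SD=\ST$. This is the required sequence for $Q$. If $\ST$ is tilting, we can take $f$, and hence $fs$, to be a monomorphism.
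\end{proof}

\begin{remark}
The same sequences serve in (T2) and (C2). Suppose that $\SE$ has enough projectives, and require on both sides that every projective admit such a sequence. Then Theorem~\ref{Bijection} restricts to the correspondences for support $\tau$-tilting subcategories in \cite[Theorem 3.8 and Corollary 3.9]{PZZ}.
\end{remark}

We now describe the middle terms of $\tau$-triples with no reference to a generating class. The point is to construct the objects $P$.

\begin{theorem}\label{Image}
Let $\SA$ be any abelian category. A torsion class $\SD$ is of the form $\Fac\ST$, with $\ST$ support $\tau$-tilting, if and only if it is functorially finite and has enough Ext-projectives.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{Pushout} and Proposition~\ref{FacT}(2). For sufficiency, put $\ST={}^{\perp_1}\SD\cap\SD$. By Theorem~\ref{Bijection} it is enough to verify (C2).

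Given $A$, take a left $\SD$-approximation $g_0:A\to D$, with cokernel $Y\in\SD$. Choose an epimorphism $T^1\to Y$ with $T^1\in\ST$ and kernel in $\SD$. The pullback $E=D\times_YT^1$ lies in $\SD$, by closure under extensions. The morphism $g=(g_0,0):A\to E$ is a left $\SD$-approximation with cokernel $T^1$.

Next choose an exact sequence $0\to K\st{k}\to T^0\st{\pi}\to E\to0$ with $T^0\in\ST$ and $K\in\SD$. Pull it back along $g$. We get an exact sequence
\[0\lrt K\st{j}\lrt P\st{p}\lrt A\lrt0\]
and $f:P\to T^0$ with $fj=k$, $\pi f=gp$ and $\Coker f\cong T^1$. We claim that $f$ is a left $\SD$-approximation.

Let $h:P\to X$ with $X\in\SD$. Push out $k$ along $hj$. This gives a monomorphism $x:X\to Z$ with cokernel $E$, and $z:T^0\to Z$ with $zk=xhj$. In particular $Z\in\SD$. Since $(xh-zf)j=0$, we have $xh-zf=wp$ for some $w:A\to Z$. As $g$ is an approximation, $w=w'g$ for some $w'$. Therefore
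\[xh=(z+w'\pi)f.\]
Since $x$ is a monomorphism, $h$ vanishes on $\Ker f$. The induced morphism $\im f\to X$ extends to $T^0$, because $\Ext^1(T^1,X)=0$. This proves the claim.
\end{proof}

Pan, Zhang and Zhu \cite[Remark 3.10]{PZZ} left open whether the middle term of a $\tau$-triple in an exact category with enough projectives is functorially finite. It need not be.

\begin{example}\label{ExactExample}
Let $k$ be a field and let $R=k\oplus V$, with $V$ an infinite dimensional ideal of square zero. Let $\SE$ be the category of morphisms $(P_1\to P_0)$ of finitely generated projective $R$-modules, with the componentwise split conflations. It is idempotent complete. Sums of objects $(0\to P)$ and $(P\st{1}\to P)$ provide enough projectives.

Let $\ST$ consist of the objects $(0\to P)$. They are projective and $\Fac\ST=\ST$, so (T1) holds. For (T2), use the identity of $(0\to P)$ and the morphism $(P\st{1}\to P)\to0$. For (T3), use the inflation $(0\to P_0)\infl(P_1\to P_0)$.

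Now let $0\ne x\in V$ and $A=(R\st{x}\to R)$. Then $\Hom(A,(0\to R))\cong V$. A left $\ST$-approximation $A\to(0\to Q)$ would make $V$ a quotient of the finitely generated module $\Hom_R(Q,R)$. This is impossible, so $\Fac\ST$ is not covariantly finite.
\end{example}

\section{Quasitilting ideals and functorially finite torsion classes}\label{SecI}

Let $\SD$ be a torsion class of $\SA$. A morphism $u$ is \emph{$\SD$-projective} if $\Ext^1(u,D)=0$ for all $D\in\SD$. Equivalently, $u$ lifts along every epimorphism onto its codomain that has kernel in $\SD$.

We say that $\SD$ has \emph{enough Ext-projective morphisms} if every $X\in\SD$ admits an exact sequence
\begin{equation}\label{Univ}
0\lrt K\lrt E\st{u_X}\lrt X\lrt0,\qquad K,E\in\SD,\quad u_X\text{ $\SD$-projective}.
\end{equation}
For $\SD=\SA$ we say that $\SA$ has \emph{enough projective morphisms}. This holds whenever $\SA$ has enough projectives. Let $\SI_\SD$ be the ideal of morphisms of $\SA$ that factor through a $\SD$-projective morphism between objects of $\SD$.

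For an ideal $\SI$ of $\SA$, let $\Fac\SI$ consist of the codomains of the epimorphisms in $\SI$. It is closed under quotients and finite direct sums. A \emph{right $\SI$-approximation} of $A$ is a morphism $Y\to A$ in $\SI$ through which every morphism in $\SI$ with codomain $A$ factors. By passing to direct sums, every element of $\SI^n$ is a single composite of $n$ elements of $\SI$.

\begin{definition}\label{DefI}
An ideal $\SI$ with $\SI^2=\SI$ is \emph{quasitilting} if the following hold.
\begin{itemize}
\item[(I1)] $\Ext^1(u,X)=0$ for all $u\in\SI$ and $X\in\Fac\SI$.
\item[(I2)] For every $A$ there are a left $\Fac\SI$-approximation $f:A\to D$ and $\varphi\in\End(D)$ such that $\varphi f=f$ and the induced endomorphism of $\Coker f$ lies in $\SI$.
\item[(I3)] Every object has a right $\SI$-approximation.
\end{itemize}
\end{definition}

\begin{proposition}\label{IdealToClass}
If $\SI$ is quasitilting, then $\SD=\Fac\SI$ is a functorially finite torsion class with enough Ext-projective morphisms, and $\SI=\SI_\SD$.
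\end{proposition}

\begin{proof}
Let $v:Y\to A$ be a right $\SI$-approximation. Write $v=ab$ with $a,b\in\SI$, and then $a=vy$. Thus $v=v(yb)$ with $yb\in\SI$. So the epimorphism $Y\to\im v$ belongs to $\SI$, and $tA:=\im v$ lies in $\SD$. Every morphism in $\SI$ with codomain $A$ factors through $tA$. So does every morphism $X\to A$ with $X\in\SD$, as one sees by composing with an epimorphism in $\SI$ onto $X$.

Let $0\to X'\to X\to X''\to0$ be exact with $X',X''\in\SD$. Take an epimorphism $ab$ onto $X''$ with $a,b\in\SI$. By (I1), $a$ lifts to $X$, so $ab$ has a lift in $\SI$. Together with an epimorphism in $\SI$ onto $X'$, this lift gives an epimorphism in $\SI$ onto $X$. Hence $\SD$ is closed under extensions. By Lemma~\ref{TorsionPair} and (I2), it is a functorially finite torsion class.

Any element of $\SI$ is a composite $abc$ of three elements of $\SI$. Here $a$ and $c$ factor through objects of $\SD$, so (I1) gives $\SI\subseteq\SI_\SD$.

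Now let $X\in\SD$ and take an epimorphism $ab$ onto $X$ with $a,b\in\SI$. Since $b$ factors through an object of $\SD$, there is an epimorphism $u:Y\to X$ in $\SI$ with $Y\in\SD$. Let $k:K\to Y$ be its kernel. Apply (I2) to $K$. We get $f:K\to D$ with cokernel $g:D\to C$, and endomorphisms $\varphi$ of $D$ and $\psi\in\SI$ of $C$ with $\varphi f=f$ and $g\varphi=\psi g$.

Write $k=b_0f$ and $ub_0=c_0g$. Apply Lemma~\ref{Key} with $p=1_K$ and $b=b_0\varphi$. The induced morphism is $c=c_0\psi\in\SI$. Thus $(u,-c):Y\oplus C\to X$ is an epimorphism in $\SI$ with domain and kernel in $\SD$. This gives \eqref{Univ}. Every $\SD$-projective morphism to $X$ factors through $(u,-c)$, so $\SI_\SD\subseteq\SI$.
\end{proof}

\begin{proposition}\label{ClassToIdeal}
If $\SD$ is a functorially finite torsion class with enough Ext-projective morphisms, then $\SI_\SD$ is quasitilting and $\Fac\SI_\SD=\SD$. Moreover, in \eqref{Univ} we have $u_X=u_X\varepsilon$ for some $\varepsilon\in\SI_\SD$.
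\end{proposition}

\begin{proof}
The equality $\Fac\SI_\SD=\SD$ and (I1) are immediate. The composite $u_Xu_E$ is an epimorphism with kernel in $\SD$, so $u_X=u_Xu_Ey$ for some $y$. Take $\varepsilon=u_Ey$. Every $\SD$-projective morphism to $X$ factors through $u_X=u_X\varepsilon$, so $\SI_\SD$ is idempotent. For any $A$, the morphism $u_{tA}$ followed by the inclusion $tA\to A$ is a right $\SI_\SD$-approximation.

For (I2), take a left $\SD$-approximation $f:A\to D$ with cokernel $g:D\to C$, and take $u_C:E\to C$. The pullback $D\times_CE$ lies in $\SD$. So $(f,0):A\to D\times_CE$ factors through $f$, say by $(\varphi,s)$. Then $\varphi f=f$ and $sf=0$, whence $s=s'g$ for some $s'$. Now $g\varphi=u_Cs'g$, so $\varphi$ induces $u_Cs'\in\SI_\SD$ on $C$.
\end{proof}

Write $[\ST]$ for the ideal of morphisms factoring through objects of $\ST$.

\begin{theorem}\label{IdealBijection}
Let $\SA$ be any abelian category.
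\begin{enumerate}
\item The maps $\SI\mapsto\Fac\SI$ and $\SD\mapsto\SI_\SD$ are inverse bijections between quasitilting ideals and functorially finite torsion classes with enough Ext-projective morphisms.
\item The quasitilting ideals generated by identity morphisms are exactly the ideals $[\ST]$ with $\ST$ support $\tau$-tilting, and $\Fac[\ST]=\Fac\ST$.
\item Every functorially finite torsion class occurs in {\rm(1)} if and only if $\SA$ has enough projective morphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This combines Propositions~\ref{IdealToClass} and~\ref{ClassToIdeal}.

(2) Let $\ST$ be support $\tau$-tilting. By Theorem~\ref{Image} and Proposition~\ref{FacT}, the class $\Fac\ST$ occurs in (1), and we can take $E\in\ST$ in \eqref{Univ}. Hence $\SI_{\Fac\ST}=[\ST]$.

Conversely, let $\SD$ be as in (1). The objects with identity in $\SI_\SD$ are those of $\ST={}^{\perp_1}\SD\cap\SD$. Suppose that $\SI_\SD=[\ST]$. Then each $u_X:E\to X$ factors through some $v:T\to X$ with $T\in\ST$, and $v$ is an epimorphism. The pullback $E\times_XT$ is an extension of $T$ by $\Ker u_X$, so it lies in $\SD$. It is also isomorphic to $E\oplus\Ker v$, since $u_X$ factors through $v$. Thus $\Ker v\in\SD$, and $\SD$ has enough Ext-projectives. By Theorem~\ref{Image} and Proposition~\ref{FacT}(3), $\ST$ is support $\tau$-tilting.

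(3) For necessity, take $\SD=\SA$. For sufficiency, let $\SD$ be a functorially finite torsion class and let $X\in\SD$. Choose an extension $\xi:0\to K\to Q\to X\to0$ whose epimorphism is $\SA$-projective, and a left $\SD$-approximation $f:K\to D$. The pushout
\[f_*\xi:\quad0\lrt D\lrt E\st{u}\lrt X\lrt0\]
has all its terms in $\SD$. Let $\eta\in\Ext^1(X,D')$ with $D'\in\SD$. Its pullback to $Q$ vanishes, so $\eta=h_*\xi$ for some $h:K\to D'$. Since $h$ factors through $f$, the class $\eta$ is a pushout of $f_*\xi$. Hence $u^*\eta=0$, and $u$ is $\SD$-projective.
\end{proof}

In particular, $\SA$ has the AIR property if and only if it has enough projective morphisms and every quasitilting ideal is generated by identity morphisms.

Recall from \cite{Ni} that $R$ is an \emph{exchange ring} if for each $a\in R$ there is an idempotent $e\in aR$ with $1-e\in(1-a)R$. Semiperfect rings and von Neumann regular rings are examples. So the next result extends the familiar Krull--Schmidt case.

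\begin{corollary}\label{Exchange}
If $\SA$ has enough projective morphisms and the endomorphism rings of its objects are exchange rings, then $\SA$ has the AIR property.
\end{corollary}

\begin{proof}
Let $\SD$ be a functorially finite torsion class. The ideal $\SI_\SD$ is generated by the morphisms $u_X:E\to X$. Write $u_X=u_X\varepsilon$ with $\varepsilon\in\SI_\SD$. In $R=\End(E)$, choose an idempotent $e\in\varepsilon R$ with $1-e\in(1-\varepsilon)R$. Then $e\in\SI_\SD$ and $u_X=u_Xe$. So $u_X$ factors through $\im e$, whose identity lies in $\SI_\SD$.
\end{proof}

\section{The dual bijection in Grothendieck categories}\label{SecG}

Let $\SG$ be a Grothendieck category. A subcategory is \emph{support $\tau^-$-tilting} if it is support $\tau$-tilting in $\SG^{\rm op}$. Since $\SG$ has enough injectives, this is the notion of \cite[Section 6]{AST}, by Proposition~\ref{Compare}. We write $\Sub\SU$ for the class of subobjects of objects of $\SU$.

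The next proof adapts the tree modules and the counting argument that \v{S}aroch \cite{Sar} used to rule out precovers of modules; see also the survey \cite{Tr}.

\begin{proposition}\label{Tree}
Let $\SF\subseteq\SG$ be contravariantly finite and closed under subobjects and products. Then $\SF$ is closed under colimits of well-ordered direct systems.
\end{proposition}

\begin{proof}
By passing to a cofinal subsystem, it suffices to treat a system $(F_\alpha,f_{\beta\alpha})_{\alpha\le\beta<\lambda}$ in $\SF$ with $\lambda$ an infinite regular cardinal. Let $M$ be its colimit and let $g:U\to M$ be a right $\SF$-approximation. We show that $g$ has a section.

Choose a strong limit cardinal $\kappa>\lambda$ of cofinality $\lambda$ such that $|\Hom(F_\alpha,U)|\le\kappa$ for all $\alpha$. Then $\kappa^{<\lambda}=\kappa$ and $\kappa^\lambda=2^\kappa$. Let $\Omega$ be the set of functions $\lambda\to\kappa$. Let $N$ be the set of functions $s:\ell(s)\to\kappa$ defined on ordinals $\ell(s)<\lambda$. Thus $|\Omega|=2^\kappa$ and $|N|=\kappa$. Put
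\[\Pi=\prod_{s\in N}F_{\ell(s)}\in\SF.\]

For $\eta\in\Omega$ and $\alpha<\lambda$, let $\iota_{\eta,\alpha}:F_\alpha\to\Pi$ have component $f_{\beta\alpha}$ at $\eta|_\beta$ for $\alpha\le\beta<\lambda$, and zero elsewhere. For $s\in N$ and $\alpha\le\ell(s)$, let $\delta_{s,\alpha}:F_\alpha\to\Pi$ have component $f_{\beta\alpha}$ at $s|_\beta$ for $\alpha\le\beta<\ell(s)$, and zero elsewhere. Then
\[\iota_{\eta,\alpha}-\iota_{\eta,\gamma}f_{\gamma\alpha}=\delta_{\eta|_\gamma,\alpha}\qquad(\alpha\le\gamma<\lambda).\]
Let $L$ be the sum of the images of all $\iota_{\eta,\alpha}$, and let $B\subseteq L$ be the sum of the images of all $\delta_{s,\alpha}$. Then $L\in\SF$, and the $\iota_{\eta,\alpha}$ induce an epimorphism $\rho:M^{(\Omega)}\to L/B$.

We claim that $\rho$ is an isomorphism. Fix a finite set $S\subseteq\Omega$ and $\alpha<\lambda$, and put $\iota=(\iota_{\eta,\alpha})_{\eta\in S}:F_\alpha^S\to\Pi$. Since direct limits are exact, it suffices to show that $\iota^{-1}(B)$ maps to zero in $M^S$.

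Let $B_\gamma$ be the sum of the images of the $\delta_{s,\alpha'}$ with $\ell(s)\le\gamma$. Then $\iota^{-1}(B)$ is the directed union of the $\iota^{-1}(B_\gamma)$. For all large $\gamma\ge\alpha$, the restrictions $\eta|_\gamma$ with $\eta\in S$ are distinct. The projection $\Pi\to F_\gamma^S$ onto these components vanishes on $B_\gamma$, and its composite with $\iota$ is $f_{\gamma\alpha}^S$. So $f_{\gamma\alpha}^S$ vanishes on $\iota^{-1}(B_\gamma)$, which proves the claim.

We thus have an epimorphism $\pi:L\to M^{(\Omega)}$ with kernel $B$. For any subset $S\subseteq\Omega$, let $\sigma_S:M^{(\Omega)}\to M$ be the identity on the summands indexed by $S$ and zero on the others. Since $L\in\SF$, there is $h_S:L\to U$ with $gh_S=\sigma_S\pi$.

There are $2^{2^\kappa}$ subsets $S$. On the other hand, $B$ is a sum of $\kappa$ images of objects $F_\alpha$, so $|\Hom(B,U)|\le\kappa^\kappa=2^\kappa$. Hence $h_S$ and $h_{S'}$ agree on $B$ for some $S\ne S'$, and we may assume that there is $\eta\in S\setminus S'$. Write $h_S-h_{S'}=h\pi$. Then $gh=\sigma_S-\sigma_{S'}$, so the restriction of $h$ to the summand indexed by $\eta$ is a section of $g$. Therefore $M\in\SF$.
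\end{proof}

\begin{theorem}\label{Grothendieck}
In a Grothendieck category $\SG$, the map $\SU\mapsto\Sub\SU$ is a bijection from support $\tau^-$-tilting subcategories to functorially finite torsion-free classes.
\end{theorem}

\begin{proof}
By the duals of Theorems~\ref{Bijection} and~\ref{Image}, it suffices to verify the dual of (C2) for a contravariantly finite torsion-free class $\SF$. Every object embeds in an injective object $I$. We construct a right $\SF$-approximation $g:U\to I$ such that $U$ and $\Ker g$ lie in $\SF^{\perp_1}$. We follow Enochs' construction of covers and then Wakamatsu's argument.

Take a right $\SF$-approximation $g_0:U_0\to I$. By Proposition~\ref{Tree} and Zorn's lemma, there is a subobject $V\subseteq\Ker g_0$ maximal with $U_0/V\in\SF$. The induced morphism $g:U=U_0/V\to I$ is again a right $\SF$-approximation. By maximality, every $\theta\in\End(U)$ with $g\theta=g$ is a monomorphism.

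Suppose that some such $\theta$ is not an epimorphism. Build a well-ordered direct system $(U_\alpha)$ of copies of $U$, with transition maps commuting with $g$, as follows. At successor steps use $\theta$. At a limit step, the colimit of the earlier terms lies in $\SF$, so its morphism to $I$ factors through $g$. All transition maps are monomorphisms. For every ordinal $\mu$, the images of the $U_\alpha$ with $\alpha<\mu$ then form a strictly increasing chain in $U_\mu=U$. This is impossible, as $U$ has only a set of subobjects. So every such $\theta$ is an automorphism.

Now let $0\to U\to Z\to X\to0$ be exact with $X\in\SF$. Then $Z\in\SF$. The morphism $g$ extends to $Z$, and the extension factors through $g$. The resulting morphism $Z\to U$ restricts to an automorphism of $U$, so the sequence splits. Thus $U\in\SF^{\perp_1}$. Finally, $\Hom(X,U)\to\Hom(X,\im g)$ is surjective for $X\in\SF$, so $\Ker g\in\SF^{\perp_1}$.
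\end{proof}

\section{Applications to integral group rings}\label{SecZ}

Let $G$ be a finite group. We use right modules, write $\Z_p$ for the $p$-adic integers, and write $X_N$ for the coinvariants of $X$ under a normal subgroup $N$. We need two results from modular representation theory.
\begin{itemize}
\item The character of a finitely generated projective $\Z_pG$-module vanishes on the elements of order divisible by $p$ \cite[Theorem 36]{Se}.
\item (Fong--Swan.) If $G$ is solvable, then over a sufficiently large finite extension of $\Q_p$, every simple module in characteristic $p$ is the reduction of a lattice \cite[Theorem 38]{Se}.
\end{itemize}

Akasaki \cite{Ak} and Roggenkamp \cite{Ro} showed that $\Z G$ has a nontrivial idempotent ideal exactly when $G$ is not solvable. Our counterexample is the torsion class of such an ideal, and Proposition~\ref{Solvable} extends Roggenkamp's half of that result to torsion classes.

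\begin{proposition}\label{Nonsolvable}
Let $H\ne1$ be a perfect normal subgroup of $G$. Then
\[\SD=\{X\in\mmod\Z G\mid X_H=0\}\]
is a functorially finite torsion class whose Ext-projective modules are all finite. It is not of the form $\Fac\ST$ with $\ST$ support $\tau$-tilting.
\end{proposition}

\begin{proof}
Let $J$ be the kernel of $\Z G\to\Z[G/H]$, so that $X_H=X/XJ$. It is generated by the augmentation ideal $I_H$ of $\Z H$. Since $I_H/I_H^2\cong H/[H,H]=0$, we have $J^2=J$. So $(\SD,\mmod\Z[G/H])$ is a torsion pair with $tX=XJ$, and $\SD=\Fac(\add J)$.

Let $a_1,\dots,a_r$ generate $J$ as an abelian group. The map $\Z G\to J^r$ with $1\mapsto(a_i)$ is a left $\add J$-approximation. As $\Z G$ is projective, it is a left $\SD$-approximation. By Lemma~\ref{Pushout}, $\SD$ is functorially finite.

Let $T\in{}^{\perp_1}\SD\cap\SD$. Fix a prime $p$ and put $R=\Z_pG$. This ring is semiperfect, so there is an exact sequence
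\begin{equation}\label{MinPres}
0\lrt Z\lrt P_1\st{\sigma}\lrt P_0\lrt T\otimes\Z_p\lrt0
\end{equation}
with $P_0,P_1$ finitely generated projective and $Z\subseteq P_1\rad R$. We claim that $H$ acts trivially on $Z$.

Let $X=J/p^nJ$ and let $v:P_1\to X$. The quotient $X'=X/v(Z)$ lies in $\SD$, so
\[\Ext^1_R(T\otimes\Z_p,X')\cong\Ext^1_{\Z G}(T,X')=0.\]
Hence the induced map $\im\sigma\to X'$ extends to $P_0$, and then lifts to $w:P_0\to X$. The map $v'=v-w\sigma$ satisfies
\[v'(P_1)\subseteq v(Z)=v'(Z)\subseteq v'(P_1)\rad R.\]
By Nakayama's lemma $v'=0$, so $v(Z)=0$. Since $n$ is arbitrary, every homomorphism $P_1\to J\otimes\Z_p$ vanishes on $Z$.

Apply this to $x\mapsto(h-1)\lambda(x)$, where $h\in H$ and $\lambda\in\Hom_R(P_1,R)$. It shows that the elements of $\lambda(Z)$ are fixed by left multiplication by $H$. As $H$ is normal, they are also fixed by right multiplication by $H$. The maps $\lambda$ separate the elements of $P_1$, so the claim follows.

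Let $\chi$ be the character of $T\otimes\Q$. If $h\in H$ has order divisible by $p$, then \eqref{MinPres} gives $\chi(h)=\rank_{\Z_p}Z\ge0$. Letting $p$ vary, we get $\chi(h)\ge0$ for all $1\ne h\in H$. But
\[\sum_{h\in H}\chi(h)=|H|\dim_\Q(T\otimes\Q)_H=0.\]
Thus $\chi(1)=0$ and $T$ is finite. The module $J\in\SD$ is infinite, so it is not a quotient of an Ext-projective module.
\end{proof}

\begin{proposition}\label{Solvable}
If $G$ is solvable, the only functorially finite torsion classes of $\mmod\Z G$ are $0$ and $\mmod\Z G$.
\end{proposition}

\begin{proof}
Let $(\SD,\SF)$ be a torsion pair and let $f:\Z G\to M$ be a left $\SD$-approximation. Each simple module lies in $\SD$ or in $\SF$. For a nonzero $\Z_pG$-lattice $L$ we have two implications.
\begin{itemize}
\item[(a)] If all composition factors of $L/pL$ lie in $\SD$, then $\Hom_G(M,L)\ne0$.
\item[(b)] If all of them lie in $\SF$, then $\Hom_G(M,L)=0$.
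\end{itemize}
For (a), fix $0\ne x\in L$. Each $L/p^nL$ lies in $\SD$. So the homomorphisms $M\to L/p^nL$ sending $f(1)$ to the class of $x$ form a nonempty finite set. The inverse limit of these sets is nonempty, which proves (a). For (b), each $L/p^nL$ lies in $\SF$, and $\bigcap_np^nL=0$.

Call a normal subgroup $N$ \emph{full} if $(M\otimes\Q)_N$ is a faithful $\Q[G/N]$-module, and \emph{void} if this module is zero. Both properties can be tested after extending scalars to $\Q_p$, and $\Q_p[G/N]$ is semisimple. So, for any prime $p$, the subgroup $N$ is full if and only if $\Hom_G(M,L)\ne0$ for all nonzero $\Z_p[G/N]$-lattices $L$. It is void if and only if $\Hom_G(M,L)=0$ for all of them.

Let $\mathcal S_p(N)$ be the class of simple $\F_p[G/N]$-modules. For $S\in\mathcal S_p(N)$, lift an absolutely simple constituent of $S$ by the Fong--Swan theorem, and restrict scalars to $\Z_p$. This gives a nonzero $\Z_p[G/N]$-lattice $L$ such that all composition factors of $L/pL$ are isomorphic to $S$. Together with (a) and (b), this yields, for every prime $p$,
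\begin{equation}\label{Full}
N\text{ is full}\iff\mathcal S_p(N)\subseteq\SD,\qquad N\text{ is void}\iff\mathcal S_p(N)\subseteq\SF.
\end{equation}

Choose normal subgroups $G=N_0\supset\dots\supset N_r=1$ of $G$ such that each $N_i/N_{i+1}$ is a $p_i$-group for some prime $p_i$. A normal $p$-subgroup acts trivially on simple modules in characteristic $p$, so $\mathcal S_{p_i}(N_i)=\mathcal S_{p_i}(N_{i+1})$. Clearly $N_0$ is full or void. By \eqref{Full} and induction, the trivial subgroup is full or void.

If it is void, then $\SD$ contains no simple module, by \eqref{Full}. Every nonzero finitely generated module has a simple quotient, so $\SD=0$.

If it is full, then $\SD$ contains all finite modules. A nonzero $Y\in\SF$ would then be torsion-free over $\Z$. Since $M\otimes\Q$ is faithful, we would have $\Hom_G(M,Y)\ne0$, which contradicts $M\in\SD$. So $\SF=0$.
\end{proof}

\begin{theorem}\label{Groups}
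For a finite group $G$, the category $\mmod\Z G$ has the AIR property if and only if $G$ is solvable.
\end{theorem}

\begin{proof}
The two classes in Proposition~\ref{Solvable} come from the support $\tau$-tilting subcategories $0$ and $\add\Z G$. If $G$ is not solvable, apply Proposition~\ref{Nonsolvable} to the last term of its derived series.
\end{proof}

For instance, $\mmod\Z A_5$ has a quasitilting ideal that is not generated by identity morphisms. So the passage to ideals in Theorem~\ref{IntroB} is necessary even for noetherian abelian categories with a projective generator.

\end{document}
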